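\documentclass[oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\et}{\text{\it \'et}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Isotropic groups over Laurent polynomials]
{A short proof of Stavrova's theorem on isotropic reductive groups over Laurent polynomials}
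\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F20, 20G35, 11E72}
\keywords{isotropic reductive group, loop reductive group, Laurent polynomials,
iterated Laurent series, $G$-torsor}

\begin{abstract}
Consider a reductive group $G$ over $R=k[x_1^{\pm1},\ldots,x_n^{\pm1}]$, where $k$ is a field of
characteristic $0$. A.~Stavrova proved that if $G$ has isotropic rank $\ge1$ over
$k((x_1))\ldots((x_n))$, then it has isotropic rank $\ge 1$ over $R$, it is loop reductive, and its
generically trivial torsors are trivial. We deduce her theorem from homotopy invariance for torsors
on the affine line by an averaging argument and one induction on the variables. The classification
of torsors over $R$, and the Bruhat--Tits theory behind it, are not needed.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ denotes a field of characteristic $0$, and
$$
R=k[x_1^{\pm1},\ldots,x_n^{\pm1}],\qquad K=k(x_1,\ldots,x_n),\qquad F=k((x_1))\ldots((x_n)).
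$$
Reductive groups are understood as in~\cite{SGA3}. Such a group has \emph{isotropic rank $\ge1$}
if each of its non-trivial semisimple normal subgroups contains $\Gm$. A reductive $R$-group is
\emph{loop reductive} if it has a maximal torus over $R$.

V.~Chernousov, P.~Gille, and A.~Pianzola~\cite[Conjecture 5.4]{ChGP} conjectured that
$H^1_{Zar}(R,G)=1$ for loop reductive groups $G$ of isotropic rank $\ge1$. The case of $\GL_r$
is due to R.~G.~Swan~\cite{Swan}, and that of groups defined over $k$ to P.~Gille and
A.~Pianzola~\cite{GiPi08}. A.~Stavrova settled the conjecture by means of the following theorem.

\begin{thm}[{\cite[Theorem 1.2]{St21}}]\label{thm:main}
For every reductive $R$-group $G$ the following hold.
\begin{enumerate}
\item If one of the groups $G$, $G_K$, $G_F$ has isotropic rank $\ge1$, then all three do.
\item In this case $G$ is loop reductive, and the map
$$
H^1_{\et}(R\otimes_kA,G)\to H^1_{\et}(K\otimes_kA,G)
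$$
has trivial kernel for every regular $k$-algebra $A$.
\end{enumerate}
\end{thm}

\begin{cor}
A Zariski locally trivial torsor under a reductive $R$-group of isotropic rank $\ge1$ is trivial.
\end{cor}

The proof in~\cite{St21} has two halves. The first treats loop reductive groups: it doubles the
variables and follows a torsor through a chain of localizations. The second reduces the general case
to this one. It uses the classification of torsors over $R$~\cite[Theorem 5.2]{ChGP}, which rests on
an acyclicity theorem proved by Bruhat--Tits theory, and the comparison of isotropy over $R$ and
over $F$ for loop reductive groups~\cite[Corollary 7.4]{GiPi13}.

We replace both halves by a single statement, Proposition~\ref{prop:key}, in which $K\otimes_kA$ is
enlarged to $A((x_1))\ldots((x_n))$. This stronger statement is easier to prove, because the
substitution $x_i\mapsto x_it^d$ makes sense on Laurent series in $x_i$ and removes one layer of
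series at a time. It also makes the classification unnecessary. We construct a model $H$ of $G_F$
over $R$ directly (Lemma~\ref{lem:model}), and the proposition shows that $G\cong H$.

Besides standard facts on reductive groups, \'etale covers and patching, the proof has one input:
homotopy invariance for isotropic groups (Theorem~\ref{thm:hi}). That theorem concerns a constant
group on the affine line, and it is a consequence of the results on the Serre--Grothendieck conjecture
from which~\cite{St21} also starts.

Several ideas below are borrowed. The substitution $x_i\mapsto x_it^d$, and the invariance of loop
reductive groups under it, are Stavrova's ``diagonal argument''~\cite[Lemma 4.1]{St16}, which she
traces to I.~Panin. The existence of a model as in Lemma~\ref{lem:model} is essentially known
from~\cite[Theorem 8.1, Corollary 7.4]{GiPi13}. Our proof of it is a variant of the reduction of
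structure group to a finite subgroup in~\cite{ChGR}. An induction through a similar tower of fields,
with the one-variable step supplied by the acyclicity theorem, appears in~\cite[\S4]{ChGP}.
What we add is the use of the substitution to descend torsors from Laurent series, and the resulting
direct route to the theorem.

\section{Preliminaries on loop reductive groups}

\subsection*{Covers}
Fix an algebraic closure $\bar k$ of $k$. For $d\ge1$ and a finite Galois extension $l\subset\bar k$
of $k$ containing the $d$-th roots of unity, put
$$
R_{l,d}=l[x_1^{\pm1/d},\ldots,x_n^{\pm1/d}],\qquad
F_{l,d}=R_{l,d}\otimes_RF=l((x_1^{1/d}))\ldots((x_n^{1/d})).
$$
The extensions $R_{l,d}/R$ and $F_{l,d}/F$ are Galois with the same group
$\Gamma_{l,d}=\mu_d(l)^n\rtimes\Gal(l/k)$. By Puiseux's theorem, the union of the fields $F_{l,d}$ is
an algebraic closure $\bar F$ of $F$. By the computation of the fundamental group of
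$\Spec R$~\cite[Ch.~2, 2.3]{GiPi13}, every finite \'etale $R$-scheme $Y$ is split by some $R_{l,d}$.
Taking $\Gamma_{l,d}$-invariants in $Y(R_{l,d})=Y(F_{l,d})$ gives
\begin{equation}\label{eq:points}
Y(R)=Y(F)\qquad\text{for $Y$ finite \'etale over $R$.}
\end{equation}

\subsection*{Isotropy}
Let $G$ be a reductive group over a Noetherian domain $B$. Call a cocharacter
$\gamma\colon\mathbf G_{m,B}\to G$ \emph{strictly non-central} if, in every geometric fiber, it
projects non-trivially to each simple factor of $G^{\ad}$. By rigidity of homomorphisms of tori, it
suffices to check this in one geometric fiber.

The group $G$ has isotropic rank $\ge1$ if and only if it has a strictly non-central cocharacter.
Indeed, $G^{\ad}=\prod_j\Res_{B_j/B}G_j$, where the $B_j$ are connected finite \'etale $B$-algebras
and the $G_j$ have simple geometric fibers~\cite[Exp.~XXIV, 5.10]{SGA3}. The minimal non-trivial
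semisimple normal subgroups of $G$ map onto these factors by central isogenies, and cocharacters lift
through central isogenies after taking a multiple. So both conditions say that every $G_j$ has a
non-trivial cocharacter over $B_j$. In particular, having isotropic rank $\ge1$ passes to $G^{\ad}$
and is preserved by base change to other Noetherian domains.

\subsection*{Periodic models}
For a $k$-algebra $B$ and $b=(b_1,\ldots,b_n)\in(B^\times)^n$, we write $H_b$ for the pull-back of an
$R$-group $H$ along the $k$-homomorphism $R\to B$, $x_i\mapsto b_i$. Tuples are multiplied
componentwise.

\begin{defn}
A reductive $R$-group $H$ is \emph{periodic} if there is $d\ge1$ such that the $B$-groups $H_{bu^d}$
and $H_b$ are isomorphic for every $k$-algebra $B$ and all $b,u\in(B^\times)^n$.
\end{defn}

If $H$ is periodic, then so is $H^{\ad}$.

\begin{lem}\label{lem:model}
Every reductive $F$-group $G'$ of isotropic rank $\ge1$ is isomorphic to $H_F$ for some periodic
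loop reductive $R$-group $H$ of isotropic rank $\ge1$.
\end{lem}

\begin{proof}
Choose a strictly non-central cocharacter $\gamma$ of $G'$ and a maximal $F$-torus $T$ containing
its image. Let $(G_0,T_0)$ be the split pair of the same type over $k$, and let $N$ be its group
scheme of automorphisms. Then $N$ is an extension of a constant group, the automorphism group of the
root datum, by the split torus $D=T_0/Z(G_0)$~\cite[Exp.~XXIV, \S\S1--2]{SGA3}. The pair $(G',T)$ is
the twist of $(G_0,T_0)_F$ by a continuous cocycle $z\colon\Gal(\bar F/F)\to N(\bar F)$.

We first move $z$ into $N(\bar k)$. Since $N(\bar F)=D(\bar F)N(\bar k)$, we may identify
$$
N(\bar F)/N(\bar k)=D(\bar F)/D(\bar k)=:V.
$$
The group $\bar F^\times/\bar k^\times$ is divisible and torsion-free, so $V$ is a $\QQ$-vector
space. The Galois group acts on $V$ by $\sigma*gN(\bar k)=z_\sigma\sigma(g)N(\bar k)$. This action is
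affine: if $z_\sigma=a_\sigma w_\sigma$ with $a_\sigma\in D(\bar F)$ and $w_\sigma\in N(\bar k)$, then
$\sigma$ sends the class of $g\in D(\bar F)$ to that of
$a_\sigma\cdot w_\sigma\sigma(g)w_\sigma^{-1}$. The orbit of the origin is finite, since $z$ takes
finitely many values. Its barycenter is a fixed point $gN(\bar k)$, and this means that
$g^{-1}z_\sigma\sigma(g)\in N(\bar k)$ for all $\sigma$.

Replace $z$ by this cohomologous cocycle. By continuity, it comes from a cocycle
$z\colon\Gamma_{l,d}\to N(l)$ for some $l$ and $d$. Let $(H,S)$ be the twist of $(G_0,T_0)_R$ by $z$
along $R_{l,d}/R$. Then $S$ is a maximal $R$-torus of $H$, and $(H,S)_F\cong(G',T)$. The cocharacters
of $S$ over $R$ and those of $T$ over $F$ are both given by the invariants of $\Gamma_{l,d}$ acting
through $z$ on the cocharacter lattice of $T_0$. Hence $\gamma$ extends to $R$, and $H$ has isotropic
rank $\ge1$.

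Finally, $H_b$ is the twist of $(G_0)_B$ by $z$ along the Galois $B$-algebra
$$
P_b=(l\otimes_kB)[y_1,\ldots,y_n]/(y_1^d-b_1,\ldots,y_n^d-b_n),
$$
where $\Gamma_{l,d}$ multiplies the $y_i$ by roots of unity. The substitution $y_i\mapsto u_iy_i$ is
a $\Gamma_{l,d}$-equivariant isomorphism $P_{bu^d}\to P_b$ of $l\otimes_kB$-algebras. Since $z$ takes
values in $N(l)$, it identifies the two descent data. Thus $H_{bu^d}\cong H_b$.
\end{proof}

\section{Some corollaries of homotopy invariance for isotropic groups}

We use the following theorem, proved for simple simply connected groups by I.~Panin, A.~Stavrova,
and N.~Vavilov~\cite[Corollary 1.7]{PaStV}.

\begin{thm}[{\cite[Theorem 4.3]{St19}}]\label{thm:hi}
Let $B$ be a regular domain containing $\QQ$, and let $G$ be a reductive $B$-group of isotropic rank
$\ge1$. Then a $G$-torsor over $B[t]$ that is trivial at $t=0$ is trivial.
\end{thm}

For comparison, \cite{St21} starts from~\cite[Theorem 4.2]{St19}, which says that for local $B$ a
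$G$-torsor over $B[t]$ is trivial once it is trivial over $\Frac(B)[t]$. Theorem~\ref{thm:hi} follows
from that statement by Quillen patching and its own classical case where $B$ is a field~\cite{RR}.

\begin{lem}\label{lem:onevar}
For $B$ and $G$ as in Theorem~\ref{thm:hi}, a $G$-torsor over $B[t^{\pm1}]$ that is trivial over
$B((t))$ is trivial.
\end{lem}

\begin{proof}
By formal patching~\cite[Lemma 2.2.11(b)]{BC}, a $G$-torsor over $B[t^{\pm1}]$ and a $G$-torsor over
$B[[t]]$ that are isomorphic over $B((t))$ come from a $G$-torsor over $B[t]$. Patch the given torsor
with the trivial one over $B[[t]]$. The result is trivial at $t=0$, so Theorem~\ref{thm:hi} applies.
\end{proof}

\begin{prop}\label{prop:key}
Let $H$ be a periodic reductive $R$-group of isotropic rank $\ge1$, and let $A$ be a regular
$k$-algebra. Then the map
$$
H^1_{\et}\bigl(A[x_1^{\pm1},\ldots,x_n^{\pm1}],H\bigr)\to
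H^1_{\et}\bigl(A((x_1))\ldots((x_n)),H\bigr)
$$
has trivial kernel.
\end{prop}

\begin{proof}
Since $A$ is a finite product of regular domains, we may assume that it is a domain. For
$0\le i\le n$ put
$$
B_i=A[x_{i+1}^{\pm1},\ldots,x_n^{\pm1}]((x_1))\ldots((x_i)).
$$
These are regular domains containing $B_0$, and the map in question is induced by $B_0\subset B_n$.
It suffices to show that an $H$-torsor $E$ over $B_0$ that is trivial over $B_i$, $i\ge1$, is trivial
over $B=B_{i-1}$.

Write $B_i=C((x_i))$, where $C=A[x_{i+1}^{\pm1},\ldots,x_n^{\pm1}]((x_1))\ldots((x_{i-1}))$. Then
$C\subset B$ and $x_i\in B^\times$. With $d$ as in the definition of periodicity, we therefore have a
ring homomorphism
$$
\varphi\colon B_i\to B((t)),\qquad \sum_jc_jx_i^j\mapsto\sum_j(c_jx_i^j)\,t^{dj}\qquad(c_j\in C).
$$
It restricts to a homomorphism $\psi\colon B_0\to B[t^{\pm1}]$ that sends $x=(x_1,\ldots,x_n)$ to
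$xu^d$, where $u=(1,\ldots,t,\ldots,1)$ has $t$ in the $i$-th place.

The pull-back $\psi^*E$ is a torsor over $B[t^{\pm1}]$ under $H_{xu^d}\cong H_x$. The group $H_x$
comes from the $B$-group $H\times_RB$, which has isotropic rank $\ge1$. Moreover, $\psi^*E$ is trivial
over $B((t))$, because there it is the pull-back of $E_{B_i}$ along $\varphi$. By
Lemma~\ref{lem:onevar}, $\psi^*E$ is trivial. Setting $t=1$ turns $\psi$ into the inclusion
$B_0\subset B$, so $E_B$ is trivial.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Having isotropic rank $\ge1$ passes from $G$ to $G_K$ and from $G_K$ to $G_F$. So assume that $G_F$
has isotropic rank $\ge1$. Lemma~\ref{lem:model} gives a periodic loop reductive $R$-group $H$ of
isotropic rank $\ge1$ and an isomorphism $\theta\colon H_F\to G_F$. We claim that $G\cong H$.

The scheme $I=\Isom(H,G)$ is an $H^{\ad}$-torsor over the scheme $J=I/H^{\ad}$ of outer isomorphisms,
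and $J$ is \'etale locally constant over $R$~\cite[Exp.~XXIV, \S1]{SGA3}. Since $R$ is Noetherian and
normal, the connected components of $J$ are finite \'etale over $R$~\cite[Exp.~X, 5.14]{SGA3}.
By~\eqref{eq:points}, the image of $\theta$ in $J(F)$ comes from a point $j\in J(R)$. The fiber of $I$
over $j$ is an $H^{\ad}$-torsor over $R$ with the $F$-point $\theta$. By Proposition~\ref{prop:key},
applied to $H^{\ad}$ and $A=k$, this torsor has an $R$-point. Hence $G\cong H$.

It follows that $G$ has isotropic rank $\ge1$, which proves (1), and that $G$ is loop reductive and
periodic. For a regular $k$-algebra $A$, the inclusion of $R\otimes_kA$ into
$A((x_1))\ldots((x_n))$ factors through $K\otimes_kA$, because $K\subset F$. So the rest of (2)
follows from Proposition~\ref{prop:key} applied to $G$.
\end{proof}

\begin{rem}
The Serre--Grothendieck conjecture enters the proof only through Theorem~\ref{thm:hi}. One can avoid
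it, and drop the regularity of $A$ in Theorem~\ref{thm:main}, at the cost of one more step. This uses
the following theorem of K.~\v Cesnavi\v cius and R.~Fedorov~\cite[Theorem 4.2]{CF}: over any ring
$B$, a torsor on $\mathbb P^1_B$ under a totally isotropic reductive $B$-group is trivial on
$\mathbb A^1_B$ if it is trivial at infinity. It applies to every base change of an $R$-group $H$ as in
Proposition~\ref{prop:key}.

First run the induction of that proposition with the fields
$B_i=k(x_{i+1},\ldots,x_n)((x_1))\ldots((x_i))$. This needs Theorem~\ref{thm:hi} only over fields, and
shows that an $H$-torsor over $R$ that is trivial over $F$ is trivial over $K$.

Next, let $A$ be any $k$-algebra, and let $E$ be an $H$-torsor over $B=R\otimes_kA$ that is trivial
over $K\otimes_kA$. Then $E$ is trivial over $B[1/f]$ for some non-zero $f\in R$. Choose
$m_1,\ldots,m_n\in d\ZZ$ such that the substitution $x_i\mapsto x_it^{m_i}$ gives distinct
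$t$-degrees to the monomials of $f$. The two extreme coefficients of the image of $f$ in
$B[t^{\pm1}]$ are then units, so its zero locus is finite over $B$ and hence closed in
$\mathbb P^1_B$. The pull-back of $E$ to $B[t^{\pm1}]$ is an $H_B$-torsor by periodicity, and it is
trivial off this locus. It therefore extends to a torsor on $\mathbb P^1_B$ that is trivial at
infinity. By the theorem just quoted it is trivial at $t=1$, that is, $E$ is trivial. These two
statements replace Proposition~\ref{prop:key} in the proof above.
\end{rem}

\end{document}
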